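\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Exceptional directions in higher dimensions]{Exceptional directions of the zero temperature directed polymer in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semi-infinite ground states of a directed polymer in $\R^d$ with quadratic elastic energy and a Poissonian environment. For $d=1$, the asymptotic velocities shared by two ground states from the same point form a countable set. For $d\ge2$, a topological argument shows that they form a set of Hausdorff dimension at least $d-1$. We prove that this bound is not sharp: the dimension lies strictly between $d-1$ and $d$. The result is conditional on one hypothesis, that the energy fluctuations grow at least like some positive power of the length. The proof shows that the exceptional set has holes along every line segment at a positive proportion of scales, and that such a set can separate space only if it is rough.
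\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}

Fix a nonzero finite measure $\mu$ on $(0,1]$. Let $\omega$ be a Poisson process on $\Z\times\R^d\times(0,1]$ whose intensity is the product of counting measure, Lebesgue measure and $\mu$. An atom $(n,x,w)$ is a reward $w$ placed at the space-time point $(n,x)$. A path $\pi\in H^1([s,t];\R^d)$ \emph{collects} this point if $s<n\le t$ and $\pi(n)=x$. We set
\[
H(\pi)=\sum_{(n,x,w)\text{ collected by }\pi}w\;-\;\frac12\int_s^t|\dot\pi|^2 .
\]
A \emph{geodesic} is a path that maximizes $H$ given its endpoints. A \emph{ray} is a path $\pi:[0,\infty)\to\R^d$ with $\pi(0)=0$ whose restrictions to bounded intervals are geodesics. Its \emph{velocity} is $\lim_{t\to\infty}\pi(t)/t$. Up to time reversal, rays are the one-sided minimizers of the inviscid Burgers equation with Poisson kicks. We will see that every ray has a velocity and that every velocity occurs. We are interested in the set of exceptional directions
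\[
\Xi=\{\theta\in\R^d:\text{ there are at least two rays with velocity }\theta\}.
\]

Let $F_n$ be the maximum of $H$ over paths from $(0,0)$ to $(n,0)$. By superadditivity, $\gamma=\lim_n \E F_n/n=\sup_n\E F_n/n$ exists and belongs to $(0,1]$. We assume that there is $\chi>0$ such that
\begin{equation}\tag{H}\label{H}
\E(F_n-\gamma n)^2\ge n^{2\chi}\qquad\text{for all large }n.
\end{equation}

\begin{theorem}\label{t.main}
Let $d\ge2$ and assume \eqref{H}. There is a constant $\delta>0$ such that, almost surely, every nonempty open set $O\subset\R^d$ satisfies
\begin{equation}\label{e.main}
d-1+\delta\le\dim_H(\Xi\cap O)\le d-\delta .
\end{equation}
\end{theorem}

The main point is the first inequality. It shows that $\Xi$ cannot be covered by countably many hypersurfaces. The second inequality, together with shear invariance and Fubini's theorem, shows that a fixed velocity almost surely has only one ray.

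We do not prove \eqref{H}, and the theorem is conditional on it. It holds as soon as the variance of $F_n$ grows at least like some power of $n$, however small. This is the expected behavior at zero temperature. For $d=2$, the simulations of \cite{PP} correspond to the exponent $0.24$. All the other estimates on passage times that we use are proved below.

\subsection{Context}

The study of semi-infinite geodesics by their asymptotic directions was initiated by Newman \cite{N}. In the plane, a fixed direction has a unique geodesic in several models, see \cite{LN,HN} for first passage percolation and \cite{BCK,B} for the forced Burgers equation. The exceptional directions are then countable and dense. For exponential last passage percolation they have been described in detail \cite{C,JRS}. These arguments depend on the ordering of planar paths.

In higher dimensions there is no such ordering, and much less is known; see \cite{BK} for the conjectural picture. For Euclidean first passage percolation in any dimension, Howard and Newman \cite{HN} proved that the exceptional directions are dense. Their argument also shows that this set has Hausdorff dimension at least that of a hypersurface in the space of directions. The reason is topological: the set separates directions whose geodesics begin differently. In our setting this is the bound $d-1$, and it is attained when $d=1$. Theorem~\ref{t.main} answers, under \eqref{H}, the question of whether it is attained when $d\ge2$. We know of no earlier improvement of this bound in a model of this type, conditional or not. The closest conditional work is that of Alexander \cite{A23} on geodesic rays in general dimension. It assumes that the standard deviation grows approximately as a power, that passage times have exponential tails on that scale, and that the limit shape is curved.

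Our proof has two parts. In the first, we show that at a positive proportion of scales, all rays with velocity in a ball of the natural size coalesce with positive probability. The event that causes this is local, so $\Xi$ is comparable to a subset of fractal percolation. In the second part, we show that a set with holes along every segment has dimension greater than $d-1$ if it separates space. To do this we build a measure on the set from the gradient of an indicator function. The holes force this vector field to change direction from scale to scale, and the resulting cancellations spread the measure out.

Several ingredients are adapted from earlier work. The use of an intrinsic fluctuation scale and of its records follows Basu, Sidoravicius and Sly \cite{BSS}. The control of nonrandom fluctuations is in the spirit of \cite{A97}. Thin tubes, barriers and the FKG inequality were used to study coalescence in solvable planar models in \cite{BSaS,BHS}. The dyadic control of rays goes back to \cite{N,HN}. For curves, the principle that holes at many scales raise the dimension is due to Chayes \cite{Ch} and to Aizenman and Burchard \cite{AB}. The upper bound in \eqref{e.main} is a mean porosity estimate as in \cite{KR}.

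Section~\ref{s.prelim} contains the probabilistic estimates. Section~\ref{s.proof} contains the geometric argument and the proof of the theorem. In Section~\ref{s.ext} we apply the argument to competition interfaces and comment on the assumptions.

\section{Passage times, coalescence and rays}\label{s.prelim}

The constants $c,C>0$ depend only on $d,\mu,\chi$, unless a subscript indicates otherwise. We write $B(R)$ for the closed ball of radius $R$ about $0$, $\|\pi\|=\sup|\pi|$, and $\osc\pi$ for the diameter of the range of $\pi$. For a path $\pi$ from $z=(s,x)$ to $z'=(s',x')$, let
\begin{gather*}
W(\pi)=H(\pi)-\gamma(s'-s),\qquad L(z,z')=\max_\pi W(\pi),\\
A(z,z')=L(z,z')+\frac{|x'-x|^2}{2(s'-s)} .
\end{gather*}
We call $W(\pi)$ the \emph{weight} of $\pi$. Put $A_n=F_n-\gamma n$ and $a(n)=-\E A_n\ge0$. We use the following elementary facts.

\begin{itemize}
\item $L$ is superadditive, and $|A(z,z')|\le\lceil s'-s\rceil$. Passage times in time intervals with disjoint interiors are independent.
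\item For an affine function $\ell$, the \emph{shear} $(s,x)\mapsto(s,x+\ell(s))$ preserves the law of $\omega$, maps geodesics to geodesics and preserves $A$.
\item A geodesic is linear between the points it collects. Along a ray, a velocity jump $J$ satisfies $|J|\le2$, since straightening the two adjacent unit steps gains $|J|^2/4$ and loses at most $1$.
\item Almost surely, the geodesic between two fixed points is unique, and so is the geodesic from the origin to any point of $\omega$. Indeed, different sequences of points almost surely give different weights.
\end{itemize}
We also use the Harris--FKG inequality, which states that decreasing events of a Poisson process are positively correlated \cite[Theorem 20.4]{LP}.

\subsection{The fluctuation scale}

We may assume $\chi<1$, and we put $\beta=\chi/3$ and $q_0=2(d+1)/\beta$. A positive function $\psi$ on $[1,\infty)$ is a \emph{gauge} if
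\[
K^\beta\psi(t)\le\psi(Kt)\le K\psi(t)\qquad\text{for all }K,t\ge1 .
\]
The smallest gauge above a positive sequence $f(n)=O(n)$ is
\[
f^\sharp(t)=\sup_{n\ge1}f(n)\min\{(t/n)^\beta,t/n\}.
\]

\begin{lemma}\label{l.chain}
Let $\psi\ge1$ be a gauge, $q\ge q_0$ and $\lambda\ge1$. Suppose that $\|A_n\|_q\le\lambda\psi(n)$ for all $n$. Let $I$ be an interval of length $t\ge1$ and let $\ell$ be affine. Let $Y$ be the supremum of $|A(z,z')|$ over $s,s'\in I$ with $s'-s\ge t/20$ and over $x,x'$ within distance $\sqrt{t\psi(t)}$ of $\ell(s),\ell(s')$. Then $\|Y\|_q\le C\lambda\psi(t)$.
\end{lemma}

\begin{proof}
We may take $\ell=0$ and $t\ge220$. Write $\rho(s)=\sqrt{s\psi(s)}$ and choose $J$ with $2^J\le t/220<2^{J+1}$. For $0\le j\le J$, let $z_j$ be a point of $2^j\Z\times\rho(2^j)\Z^d$ with time in $[s+4\cdot2^j,s+5\cdot 2^j)$ and position closest to $x$. Define $z_j'$ in the same way, going backwards from $z'$. We bound $L(z,z')$ from below by passing through $z_0,\dots,z_J,z_J',\dots,z_0'$.

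The first and last links are straight and lose at most $C\psi(1)$. A link of level $j$ has duration of order $2^j$ and weight at least $-|A|-C\psi(2^j)$, where $A$ is evaluated at its endpoints. There are at most $C(t/2^j)^{d+1}$ possible links of that level. Hence the largest loss at level $j$ has $L^q$ norm at most
\[
C(t/2^j)^{(d+1)/q-\beta}\lambda\psi(t).
\]
Summing over $j$ gives the bound for the negative part of $A$.

For the positive part, fix $z_-,z_+$ on the time axis, at integer times that lie before and after $I$ at distance between $t$ and $2t$. Then
\begin{equation}\label{e.extend}
L(z,z')\le L(z_-,z_+)-L(z_-,z)-L(z',z_+).
\end{equation}
We apply the hypothesis to the first term and the bound just proved to the other two. Finally $A(z,z')\le L(z,z')+C\psi(t)$.
\end{proof}

Let $\|X\|_*=\sup_{q\ge1}\|X\|_q/q$, which is equivalent to the exponential Orlicz norm. The natural scales for weights, positions and velocities are
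\[
\tau=(1+\|A_\cdot\|_*)^\sharp,\qquad r(t)=\sqrt{t\tau(t)},\qquad v(t)=r(t)/t .
\]
Note that $1+a\le\tau$, that $r(t)/\sqrt t$ increases and that $v$ does not increase. For an interval $I$ of length $t\ge1$ and $\theta\in\R^d$, let $S_I(\theta)$ be the smallest number such that
\[
|A(z,z')|\le S_I(\theta)\,\tau(t)\log\Big(e+\frac{|x-\theta s|+|x'-\theta s'|}{r(t)}\Big)
\]
for all $z,z'$ with times in $I$. Its law does not depend on $\theta$. We write $S_I=S_I(0)$.

\begin{lemma}\label{l.S}
We have $\|S_I\|_*\le C$.
\end{lemma}

\begin{proof}
Pairs with $s'-s\le1$ have $|A|\le1$. Consider the other pairs with $2^{-j-1}t<s'-s\le2^{-j}t$ and $|x|+|x'|\le Dr(t)$, where $j\ge0$ and $D\ge1$ are integers. They are covered by $C(2^jD)^{2d+1}$ families as in Lemma~\ref{l.chain}, with intervals of length $2^{1-j}t$. Apply that lemma with $\psi=\tau$ and $\lambda=q$ for every $q\ge q_0$. The probability that one of these pairs has $|A|>y\tau(t)\log(e+D)$ is then at most
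\[
C(2^jD)^{2d+1}\exp\{-cy2^{\beta j}\log(e+D)\}.
\]
For large $y$, the sum over $j$ and $D$ is at most $Ce^{-cy}$.
\end{proof}

Let $\pi$ be a path from $z$ to $z'$ on a subinterval of $I$, and let $h$ be its largest distance from the chord $[z,z']$. Cutting $\pi$ where this distance is attained gives
\begin{equation}\label{e.upper}
W(\pi)\le2S_I\tau(t)\log\Big(e+\frac{2\|\pi\|}{r(t)}\Big)-\frac{|x'-x|^2+4h^2}{2(s'-s)} .
\end{equation}
The last fraction is at least $(\osc\pi)^2/(4t)$. If $\pi$ is a geodesic, comparing \eqref{e.upper} with the lower bound on $A(z,z')$ yields
\begin{equation}\label{e.trans}
h\le C(1+S_I)\,r(t)\log\Big(e+\frac{|x|+|x'|}{r(t)}\Big).
\end{equation}
Both bounds hold in any sheared frame, with $S_I(\theta)$ in place of $S_I$.

\begin{proposition}\label{p.scale}
We have $\tau\le C(1+a)^\sharp$. Moreover, there is $\kappa\in(0,1/4)$ such that for all $K,t\ge1$,
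\begin{equation}\label{e.kappa}
\tau(Kt)\le CK^{1-2\kappa}\tau(t),\qquad v(Kt)\le CK^{-\kappa}v(t).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: $\tau\le C\tau_0$, where $\tau_0=(1+\|A_\cdot\|_{q_0})^\sharp$.}
Let $K$ be a large integer and $n\ge K$. Put $t_i=in/K$ and
\[
U_i=\sup_{x,x'}\Big\{\big|A\big((t_{i-1},x),(t_i,x')\big)\big|-\frac{|x|^2+|x'|^2}{Kn}\Big\}\ge0 .
\]
These variables are independent, and $|A_n|\le\sum_{i=1}^KU_i$. The lower bound on $A_n$ is superadditivity. The upper bound holds because the geodesic has kinetic energy at least $2\max_i|\pi(t_i)|^2/n$ after linear interpolation between the times $t_i$.

For a gauge $\psi$, evaluated at $n/K$, we cover the pairs $(x,x')$ by families as in Lemma~\ref{l.chain} indexed by $\mathbf j\in\Z^{2d}$. This gives
\[
U_i\le\sup_{\mathbf j}\big(Y_{\mathbf j}-cK^{-2}|\mathbf j|^2\psi+C\psi\big).
\]
With $\psi=\tau$, a union bound gives $\|U_i\|_*\le b:=C\tau(n/K)\log K$. With $\psi=\tau_0$, it gives $\E U_i\le b_0:=C_K\tau_0(n)$. By the Cauchy--Schwarz inequality,
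\[
\E e^{cU_i/b}\le1+\frac cb\,\E\big[U_ie^{cU_i/b}\big]\le1+C\sqrt{b_0/b}.
\]
Hence $\|A_n\|_*\le Cb+CK^2b_0$. Since $b\le CK^{-\beta}\tau(n)\log K$, we can fix $K$ so that $1+\|A_n\|_*\le\frac12\tau(n)+C\tau_0(n)$ for all $n$. The right side is a gauge, so $\tau\le\frac12\tau+C\tau_0$.

\emph{Step 2: the first assertion.}
Let $A_n^y=A((0,y),(n,y))$. Go from $(-n,0)$ to $(2n,0)$ through the better of the two middle blocks $A_n$ and $A^y_n$. The choice is independent of the outer blocks, so
\[
0\ge\E A_{3n}\ge\E\max(A_n,A_n^y)-2a(n)-|y|^2/n .
\]
Thus $\E|A_n-A_n^y|\le6a(n)+2|y|^2/n$. For $|x|=3Rr(n)$, using this $N$ times with $y=x/N$ gives
\[
\E|A_n-A_n^x|\le6Na(n)+18R^2\tau(n)/N .
\]
Now compute $A_n$ and $A_n^x$ after resampling, independently, the environment outside the cylinders of radius $Rr(n)$ about $0$ and about $x$, respectively. The resulting variables are independent. By \eqref{e.trans}, they agree with the original ones with probability at least $1-Ce^{-cR}$. Therefore
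\[
\E|A_n-\E A_n|\le\E|A_n-A_n^x|+Ce^{-cR}\tau(n).
\]
Choosing $R$ and then $N$, we get $\E|A_n|\le\eps\tau(n)+C_\eps a(n)$ for any $\eps>0$. By H\"older's inequality the same bound holds for $\|A_n\|_{q_0}$. So $\tau_0\le\eps\tau+C_\eps(1+a)^\sharp$, and Step 1 gives the assertion.

\emph{Step 3: proof of \eqref{e.kappa}.}
Fix $t\ge1$ and $n\ge\max(t,8)$. Put $\Lambda=n/t$, and let $\sigma^2$ be the variance of $A_n$. Cut $[0,n]$ into $\lfloor\Lambda\rfloor$ equal intervals. Resampling one of them, $I$, changes $A_n$ by at most
\[
C(S_I+S_I')\tau(t)\log\big(e+D/r(t)\big).
\]
Here $S'_I$ refers to the new environment and $D$ is the larger of the norms of the two geodesics. By \eqref{e.trans}, $\|D\|_*\le C\Lambda r(t)$. The Efron--Stein inequality gives $\sigma\le C\Lambda^{3/4}\tau(t)$.

Let $K=8\Lambda^{1/(8d+4)}$, $u=\lceil n/K\rceil$ and $n'=2n-2u\in[3n/2,2n]$. Let $z=(n-u,y)$ be the midpoint of the geodesic for $A_{n'}$. Then $|y|\le Kr(n)$ with probability at least $1-Ce^{-cK}$. On this event, the point $y'\in r(u)\Z^d$ nearest to $y$ has at most $CK^{2d}$ possible values. By superadditivity,
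\begin{align*}
A_{n'}\le{}&L\big((0,0),(n,y')\big)+L\big((n-2u,y'),(n',0)\big)\\
&-L\big(z,(n,y')\big)-L\big((n-2u,y'),z\big).
\end{align*}
The first two terms have duration $n$. The maximum of each over $y'$ has mean at most $-a(n)+CK^{2d}\sigma$. By Lemma~\ref{l.S}, the last two terms contribute at most $C\tau(u)\log K$ on average. The complementary event is handled by the Cauchy--Schwarz inequality. We obtain, with $\kappa=\beta/(32d+16)$,
\[
2a(n)-a(n')\le CK^{2d}\sigma+CK^{-\beta/2}\tau(n)\le C\Lambda^{1-2\kappa}\tau(t).
\]
Iterate with $n_0=n$ and $n_{i+1}=n_i'$. Since $n_i\le2^in$ and $a(n_i)=o(n_i)$,
\[
a(n)=\sum_{i\ge0}2^{-i-1}\big(2a(n_i)-a(n_{i+1})\big)\le C(n/t)^{1-2\kappa}\tau(t).
\]
For the remaining $n\le\max(t,8)$ we have $1+a(n)\le C(n/t)^\beta\tau(t)$. Inserting these bounds into $(1+a)^\sharp(Kt)$, now with arbitrary $K\ge1$, proves \eqref{e.kappa}.
\end{proof}

\subsection{Coalescence}

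We call $u=2^k$ a \emph{record} if the sequence $2^{-2\beta j}\tau(2^j)$, $0\le j\le k$, is largest at $j=k$. In that case
\begin{equation}\label{e.record}
\tau(s)\le2(s/u)^{2\beta}\tau(u)\qquad\text{for }1\le s\le u .
\end{equation}
This sequence at most doubles at each step, and by \eqref{H} it is at least $c2^{\beta j}$. Hence
\begin{equation}\label{e.density}
\#\{k\le n:2^k\text{ is a record}\}\ge\beta n-C .
\end{equation}
This is the only use of \eqref{H}.

\begin{lemma}\label{l.tube}
For every $M\ge1$ there is $N_0$ such that every sufficiently large record $u$ admits an integer $N\le N_0$ with the following property. Let $t_0<\dots<t_N$ be equally spaced with $t_N-t_0=u/3$, and let $y_0,\dots,y_N\in\R^d$. Then, with probability at least $1/2$, every path on $[t_0,t_N]$ with $|\pi(t_i)-y_i|\le r(u)/N^2$ for all $i$ has $W(\pi)<-M\tau(u)$.
\end{lemma}

\begin{proof}
Let $K$ be large. By Proposition~\ref{p.scale} there is an integer $n$ with
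\[
\tau(u/K)\le C(1+a(n))\min\{(u/Kn)^\beta,u/Kn\}.
\]
Since $1+a(n)\le\tau(n)$, \eqref{e.kappa} forces $n\le Cu/K$. Since $\tau(u/K)\ge\tau(u)/K$, \eqref{e.record} forces $n\ge u/C_K$. Since $\tau$ is a gauge, we also get $1+a(n)\ge c\tau(n)$. Thus $a(n)\ge c\tau(n)$ for large $u$, with $c$ independent of $K$.

Let $\eta>0$ be a small constant, and choose $N$ with $u/(3N)\in[(1-4\eta)n,(1-3\eta)n]$. This is possible for large $K$, and $cK\le N\le C_K$. Let $Z_i$ be the supremum of $A((t_{i-1},x),(t_i,x'))$ over $x,x'$ within $r(\eta n)$ of $y_{i-1},y_i$. The $Z_i$ are independent, and $\|Z_i\|_2\le C\tau(n)$.

To bound the mean, shear so that $y_{i-1}=y_i=0$. Enclose $[t_{i-1},t_i]$ in an interval of length $n$ with integer endpoints and margins between $\eta n$ and $3\eta n$. Then \eqref{e.extend} and Lemma~\ref{l.S} give
\[
\E Z_i\le-a(n)+C\tau(\eta n)\le-a(n)+C\eta^\beta\tau(n)\le-c\tau(n).
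\]
For large $K$ we have $r(\eta n)\ge\eta n\,r(u)/u\ge r(u)/N^2$, so every path in the statement has $W\le\sum_iZ_i$. By \eqref{e.kappa}, $N\tau(n)\ge cK^{2\kappa}\tau(u)$. Chebyshev's inequality gives the result once $K$ is large enough in terms of $M$.
\end{proof}

Let $K\ge2^8$ be a power of $2$, let $u\geq K$, and let $C_0\ge2$. Consider the cylinder
\[
\mathcal C=[u/K,(K+2)u]\times B(C_0Kr(u)).
\]
A \emph{crossing} is a path in $\mathcal C$ from a point of $\{u/K\}\times B(r(u))$ to a point of $\{(K+2)u\}\times B(2Kr(u))$ that maximizes $H$ among paths in $\mathcal C$ with the same endpoints. Let $\mathcal F(u,K)$ be the event that all crossings collect a common point of $\omega$ at a time in $(u,2u]$. This event depends only on the points in $\mathcal C$.

\begin{proposition}\label{p.funnel}
There are $c_0>0$ and $C_0\ge2$, independent of $K$, such that $\Pb(\mathcal F(u,K))\ge c_0$ for all sufficiently large records $u$.
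\end{proposition}

\begin{proof}
In this proof we measure time, space and weight in the units $u$, $r(u)$ and $\tau(u)$. This leaves the form of the kinetic energy unchanged. Let $p=(1/K,x_p)$ and $q=(K+2,x_q)$ range over all points with $|x_p|\le1$ and $|x_q|\le2K$. Let $M$ be a large constant.

\emph{Step 1: outside the time interval $(1,2]$.}
With probability at least $1/2$, we have $S_{[0,1]}\le M$ and $S_{[2,2+2^j]}\le M(j+1)$ for all $j\ge0$. We claim that on this event, for all $p,q,x$,
\begin{equation}\label{e.profiles}
\begin{aligned}
L(p,(1,x))-L(p,(1,0))&\le C-|x|^2/4,\\
L((2,x),q)-L((2,0),q)&\le C+|x|^2/16 .
\end{aligned}
\end{equation}
The first bound follows from the definition of $S_{[0,1]}$. For the second, take a geodesic $\pi$ from $(2,x)$ to $q$. Put $\nu_j=2^{-j}(\pi(2+2^j)-x)$ for $2^j\le K$, and $V=\max_j|\nu_j|$. By \eqref{e.trans} on $[2,2+2^{j+1}]$ and by \eqref{e.kappa},
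\[
|\nu_j-\nu_{j+1}|\le C(j+1)^22^{-\kappa j}\log(e+|x|+V).
\]
The last slope has norm at most $2+|x|/K$. Summing gives $V\le2|x|/K+C\log(e+|x|)$. So the point $z=(2+2^7,y)$ of $\pi$ has $|y|\le2|x|+C\log(e+|x|)$. The left side of the second bound is at most
\[
L((2,x),z)-L((2,0),z)\le C\log(e+|x|)+2^{-8}|y|^2\le C+|x|^2/16 .
\]

\emph{Step 2: inside $(1,2]$.}
Let $X$ be the geodesic from $(1,0)$ to $(2,0)$. Let $\mathcal U$ be the event that $W(X)\ge-M$ and that every path on a subinterval of $[1,2]$ satisfies
\[
W(\pi)\le M\log(e+\|\pi\|)-(\osc\pi)^2/4 .
\]
By \eqref{e.upper}, $\Pb(\mathcal U)\ge1/2$. Suppose that $\mathcal U$ and the event of Step 1 occur. Let $\pi$ be a geodesic from $p$ to $q$, and let $D=\sup_{[1,2]}|\pi|\le|\pi(1)|+\osc\pi|_{[1,2]}$. We compare $\pi$ with the best path from $p$ to $q$ that follows $X$. By \eqref{e.profiles},
\begin{align*}
-M&\le W(\pi|_{[1,2]})+C-|\pi(1)|^2/4+|\pi(2)|^2/16\\
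&\le C+M\log(e+D)-D^2/16 .
\end{align*}
Hence $D\le R$ and $W(\pi|_{[1,2]})\ge-R$ for a constant $R$. By $\mathcal U$ again, the restrictions of $\pi$ to $[1,4/3]$ and $[5/3,2]$ have weight at least $-M_1$ for a constant $M_1$. By \eqref{e.trans} and \eqref{e.kappa}, $\pi$ stays in $\mathcal C$ if $C_0$ is a large constant. It follows that every crossing is a geodesic.

\emph{Step 3: a barrier.}
Let $\mathcal B$ be the event that, after the points collected by $X$ are deleted, no path in $B(R)$ over $[1,4/3]$ or over $[5/3,2]$ has weight at least $-M_1$. Suppose that $\mathcal B$ also occurs. Then every crossing collects a point of $X$ in $(1,4/3]$ and another in $(5/3,2]$. Since $X$ is unique, the crossing follows $X$ in between. So all crossings collect the last point of $X$ in $(1,4/3]$, and $\mathcal F(u,K)$ occurs.

It remains to bound the probability. A bounded number of tubes as in Lemma~\ref{l.tube}, with $M_1$ in place of $M$, cover all the paths in the definition of $\mathcal B$. By that lemma and the Harris--FKG inequality, an unconditioned Poisson process has the property defining $\mathcal B$ with probability at least some $c>0$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, given the points collected by $X$, the other points form a Poisson process conditioned on the event that no path beats $X$. This event is decreasing, and so are $\mathcal U$ and $\mathcal B$. Therefore $\Pb(\mathcal U\cap\mathcal B\mid X)\ge c\,\Pb(\mathcal U\mid X)$. The event of Step 1 is independent of $\mathcal U\cap\mathcal B$, so we can take $c_0=c/4$.
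\end{proof}

\subsection{Rays}

Put $t_{-1}=0$ and, for $j\ge0$, put $t_j=2^j$, $r_j=r(t_j)$, $v_j=v(t_j)$ and
\[
S_j(\theta)=1+S_{[t_{j-1},t_{j+1}]}(\theta),\qquad
T_k(\theta)=\sum_{j\ge0}2^{-\kappa|j-k|/4}S_j(\theta).
\]
The definition of $S_I(\theta)$ gives
\begin{equation}\label{e.move}
S_j(\theta')\le CS_j(\theta)\log\big(e+|\theta-\theta'|/v_j\big).
\end{equation}
For fixed $\theta$, the $S_j(\theta)$ with $j$ of a given parity are independent and have uniformly bounded exponential moments. We apply Chernoff's bound at each point of a net of mesh $v_n\ge2^{-n/2}$ and use \eqref{e.move}. By the Borel--Cantelli lemma, almost surely, for every $R$ and all large $n$,
\begin{equation}\label{e.sum}
\sum_{j\le n}S_j(\theta)\le Cn\qquad\text{for all }\theta\in B(R).
\end{equation}
In particular $T_k(\theta)\le Ck$ for large $k$, uniformly on bounded sets. From now on we work on this event.

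For an integer $t\geq1$, the \emph{$t$-label} of a ray is the set of points that it collects up to time $t$. Let $\Xi_t$ be the set of $\theta$ for which two rays with velocity $\theta$ have different $t$-labels.

\begin{lemma}\label{l.rays}
Every ray has a velocity and collects infinitely many points, and every $\theta\in\R^d$ is the velocity of a ray. A ray with velocity $\theta$ satisfies
\begin{equation}\label{e.ray}
\sup_{s\le t_k}|\pi(s)-\theta s|\le CT_k(\theta)^2r_k\qquad\text{for all }k\ge0 .
\end{equation}
Moreover, $\Xi=\bigcup_t\Xi_t$, each $\Xi_t$ is closed, and the $t$-label is a locally constant function of the velocity off $\Xi_t$.
\end{lemma}

\begin{proof}
Interpolate a ray $\pi$ linearly between the times $t_j$, and let $\Delta_j$ be the jump of the slope at $t_j$. By \eqref{e.trans},
\begin{equation}\label{e.delta}
|\Delta_j|\le CS_j(0)\,v_j\log\Big(e+\frac{|\pi(t_{j-1})|+|\pi(t_{j+1})|}{r_j}\Big).
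\end{equation}
The jumps of $\dot\pi$ are bounded, so $|\pi(s)|=O(s^2)$ and $|\Delta_j|=O(j^22^{-\kappa j})$. Hence the slopes converge, and \eqref{e.trans} shows that $\pi(s)/s$ converges. If $\pi$ collected no point in $(t_j,t_{j+1}]$, that piece would have $A=-\gamma t_j$. For large $j$ this contradicts \eqref{e.kappa} and \eqref{e.sum}.

To prove \eqref{e.ray}, shear so that the velocity is $0$. Then
\[
|\pi(t_i)|\le\sum_j\min(t_i,t_j)|\Delta_j| .
\]
Let $D=\sup_i|\pi(t_i)|/(r_k+v_kt_i)$, which is finite. The logarithm in \eqref{e.delta} is at most $C(1+|j-k|)\log(e+D)$. Also $S_j\le2^{\kappa|j-k|/4}T_k$. For $j\le k$ we use $t_jv_j\le2^{(j-k)/2}r_k$, and for $j>k$ we use $v_j\le C2^{-\kappa(j-k)}v_k$. This gives $D\le CT_k\log(e+D)$, so $D\le CT_k^2$. Applying \eqref{e.trans} between consecutive times $t_j\le t_k$ proves \eqref{e.ray}. The same proof applies, for $k\le n$, to a geodesic from the origin to $(t_n,\theta t_n)$.

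Let $\pi_n$ be either these geodesics, or rays with velocities $\theta_n\to\theta$. They are linear between integer times and locally bounded. So a subsequence converges locally uniformly to a path $\pi$, which has velocity $\theta$ by \eqref{e.ray}. Fix a noninteger $s$. By discreteness, the points collected by $\pi_n$ on $[0,s]$ are eventually among those collected by $\pi$, and the kinetic energies converge. On the other hand, any path from the origin to $(s,\pi(s))$ can be made to end at $(s,\pi_n(s))$ at a cost that tends to $0$. It follows that $\pi|_{[0,s]}$ is a geodesic and that $H(\pi_n|_{[0,s]})\to H(\pi|_{[0,s]})$. Thus $\pi$ is a ray, and $\pi_n$ eventually has the same $t$-label as $\pi$.

This proves existence. It also shows that if $\theta\notin\Xi_t$, then all rays with velocity close to $\theta$ have the same $t$-label. Finally, a ray is determined by the points it collects, so $\Xi=\bigcup_t\Xi_t$.
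\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

We begin with the deterministic part. Let $m$ be a large power of $2$, and let $\ell_0>\ell_1>\cdots$ be powers of $2$ with
\begin{equation}\label{e.ratio}
m^2\le\ell_i/\ell_{i+1}\le m^4 .
\end{equation}
A cube of generation $i$ is a half-open dyadic cube of side $\ell_i$. We write $7Q$ for the cube with the same center as $Q$ and seven times its side.

Let $\Sigma\subset\R^d$ be closed. An \emph{$i$-hole} is a ball of radius $\ell_i/(4m)$ that is disjoint from $\Sigma$. A cube $Q$ of generation $i$ is \emph{perforated} if every segment of length $\ell_i/\sqrt m$ in $7Q$ contains the center of an $i$-hole.

\begin{proposition}\label{p.geom}
Let $d\ge2$, $c_1>0$ and $m\ge m_0(d,c_1)$. There is $\delta=\delta(d,c_1,m)>0$ with the following property. Let $O$ be an open ball. Suppose that for all large $n$, every point of $O$ lies in at least $c_1n$ perforated cubes of generation at most $n$. Then $\dim_H(\Sigma\cap O)\le d-\delta$.

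Suppose in addition that some measurable $g:\R^d\to\{0,1\}$ is locally constant off $\Sigma$ and is not almost everywhere constant on $O$. Then $\dim_H(\Sigma\cap O)\ge d-1+\delta$.
\end{proposition}

\begin{proof}
\emph{The upper bound.}
A perforated cube contains a cube of the next generation that is disjoint from $\Sigma$. Let $N(Q)$ be the number of perforated cubes that strictly contain $Q$. The sum of $|Q|(1-m^{-4d})^{-N(Q)}$ over the cubes of generation $n$ that meet $\Sigma\cap O$ is then nonincreasing in $n$. So the number of these cubes is $O(\ell_n^{-d}(1-m^{-4d})^{c_1n})$. By \eqref{e.ratio}, this is $O(\ell_n^{-d+\delta})$.

\emph{A measure on $\Sigma$.}
Let $k_i$ be the uniform probability density on $B(\ell_i)$, and let
\[
f_i=\nabla(g*k_i*k_{i+1}*\cdots).
\]
This is a smooth vector field. It satisfies $f_i=k_i*f_{i+1}$ and $|f_i|\le C/\ell_i$, and it vanishes at distance more than $2\ell_i$ from $\Sigma$. Since $g$ is not almost everywhere constant on $O$, there are $i$ and $x_0$ with $f_i(x_0)\ne0$ and $x_0+B(2\ell_i)\subset O$. Discarding finitely many scales, we may assume $i=0$.

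Let $\nu$ be the law of the Markov chain $(x_i)$ started at $x_0$ in which, given $x_i$, the point $x_{i+1}$ has density proportional to $k_i(\cdot-x_i)|f_{i+1}|$. The chain converges to a point $x_\infty\in\Sigma\cap O$, and $|x_\infty-x_i|\le2\ell_i$. Put
\[
\varrho_i=\frac{|f_i(x_i)|}{(k_i*|f_{i+1}|)(x_i)}\in(0,1].
\]
Let $\nu_0$ be the law of the walk from $x_0$ with independent steps of densities $k_i$. On the first $n$ steps,
\begin{equation}\label{e.RN}
\frac{d\nu}{d\nu_0}=\frac{|f_n(x_n)|}{|f_0(x_0)|}\prod_{i<n}\varrho_i .
\end{equation}

Call step $i$ \emph{good} if every segment of length $\ell_i/\sqrt m$ in $x_i+B(\ell_i)$ contains the center of an $i$-hole. This depends only on $x_i$, and it holds when $x_\infty$ lies in a perforated cube of generation $i$. Call the step \emph{short} if $|x_{i+1}-x_i|\le(1-2/\sqrt m)\ell_i$, and \emph{long} otherwise.

\emph{Holes force cancellation.}
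We claim that if step $i$ is good and $\varrho_i>1-\eps$, then
\begin{equation}\label{e.claim}
\nu(\text{step $i$ is short}\mid x_i)\le C_m\sqrt\eps .
\end{equation}
Rescale so that $x_i=0$ and $\ell_i=1$. Let $f$ be the positive multiple of $f_{i+1}$ with $\int_{B(1)}|f|=1$, and let $e$ be the direction of $f_i(0)$. Then $\int_{B(1)}e\cdot f=\varrho_i$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{e.parallel}
\int_{B(1)}\big|f-|f|e\big|\le\sqrt{2\eps}.
\end{equation}
Let $\phi\ge0$ be smooth, even, supported in $B(1/(8m))$ and equal to $1$ on $B(1/(16m))$. Put $\Phi=\phi*f$.

Fix $y\in B(1-2/\sqrt m)$. Since $d\ge2$ and the step is good, there is a vector $\xi\perp e$ with $|\xi|\le1/\sqrt m$ such that $y+\xi$ is the center of an $i$-hole. By \eqref{e.ratio}, $\Phi(y+\xi)=0$. The field $\Phi$ is a gradient, so
\[
\xi\cdot\nabla(e\cdot\Phi)=e\cdot\nabla(\xi\cdot\Phi)=(e\cdot\nabla\phi)*(\xi\cdot f).
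\]
By \eqref{e.parallel}, the right side is at most $C_m\sqrt\eps$ in absolute value on the segment $[y,y+\xi]$. Hence $|e\cdot\Phi(y)|\le C_m\sqrt\eps$. Using \eqref{e.parallel} again, $(\phi*|f|)(y)\le C_m\sqrt\eps$. Covering $B(1-2/\sqrt m)$ by balls of radius $1/(16m)$ proves \eqref{e.claim}.

\emph{The lower bound.}
Suppose that $\dim_H(\Sigma\cap O)<d-1+\delta$. By \eqref{e.ratio}, we can cover $\Sigma\cap O$ by cubes of arbitrarily high generations whose sides satisfy $\sum\ell^{d-1+\delta}\le1$. So for arbitrarily large $n$, there is a union of at most $\ell_n^{-(d-1+\delta)}$ cubes of generation $n$ that contains $x_\infty$ with probability at least $n^{-2}$. Its $2\ell_n$-neighborhood $E$ satisfies
\begin{equation}\label{e.E}
|E|\le C\ell_n^{1-\delta},\qquad\nu(x_n\in E)\ge n^{-2}.
\end{equation}
Under $\nu_0$, step $0$ has a bounded density and is independent of the other steps. So, for any event $\mathcal A$ determined by the increments of steps $1,\dots,n-1$, the bounds $|f_n|\le C/\ell_n$ and \eqref{e.E} give
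\begin{equation}\label{e.ref}
\E_{\nu_0}\Big[\frac{|f_n(x_n)|}{|f_0(x_0)|};\,x_n\in E,\ \mathcal A\Big]\le C'm^{4\delta n}\nu_0(\mathcal A),
\end{equation}
where $C'$ does not depend on $n$.

For large $n$, at least $3c_1n/4$ of the steps $1,\dots,n-1$ are good. Hence at least $c_1n/4$ of these steps belong to one of the following three classes.
\begin{enumerate}
\item[(i)] Long steps. Under $\nu_0$, each step is long with probability at most $2d/\sqrt m$. For $m\ge m_0$, this case therefore has $\nu_0$-probability at most $e^{-n}$. By \eqref{e.RN} and \eqref{e.ref}, it contributes at most $C'm^{4\delta n}e^{-n}$ to $\nu(x_n\in E)$.
\item[(ii)] Good short steps with $\varrho_i>1-\eps$. By \eqref{e.claim}, this case has $\nu$-probability at most $2^n(C_m\sqrt\eps)^{c_1n/4}$. We fix $\eps$ so that this is at most $e^{-n}$.
\item[(iii)] Steps with $\varrho_i\le1-\eps$. By \eqref{e.RN} and \eqref{e.ref}, this case contributes at most $C'm^{4\delta n}(1-\eps)^{c_1n/4}$.
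\end{enumerate}
If $\delta$ is small in terms of $m,\eps,c_1$, the three contributions are exponentially small in $n$. This contradicts \eqref{e.E}.
\end{proof}

We now check the hypothesis of Proposition~\ref{p.geom} for the sets $\Xi_t$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $m$ be a large power of $2$, and let $K$ be the power of $2$ in $[m^{1/10},2m^{1/10})$. The constants $c,C$ below do not depend on $m$.

\emph{Step 1: choice of scales.}
Let $u_1$ be a large record, and let $u_{i+1}$ be the first record with $v(u_{i+1})\le v(u_i)/(2m^2)$. Write $u_i=2^{k_i}$. By \eqref{e.kappa}, at most $C\log m$ records are skipped each time. So \eqref{e.density} gives
\begin{equation}\label{e.ki}
k_i\le Ci\log m\qquad\text{for large }i .
\end{equation}
Since $v(t)\sqrt t$ increases, $u_{i+1}\ge m^4u_i$. Hence the time intervals $[u_i/K,(K+2)u_i]$ are disjoint.

Let $\lambda_i$ be the power of $2$ in $(mv(u_i)/2,mv(u_i)]$. Then $\lambda_i/\lambda_{i+1}\ge m^2$, and $\lambda_i\ge m^{-Ci}$ for large $i$. We insert further powers of $2$ to obtain a sequence $(\ell_n)$ satisfying \eqref{e.ratio}. For large $n$, at least $cn$ of its first $n$ terms are of the form $\lambda_i$.

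\emph{Step 2: coalescence events along every segment.}
Let $\mathcal F_i(\theta)$ be the event $\mathcal F(u_i,K)$ in the frame sheared by $s\mapsto\theta s$. If $|\theta-\theta'|\ge3C_0K^2v(u_i)$, the cylinders for $\theta$ and $\theta'$ are disjoint. So these events are independent for any family of velocities with this separation.

Call a dyadic cube $Q$ of side $\lambda_i$ \emph{open} if every segment of length $\lambda_i/\sqrt m$ in $7Q$ passes within $v(u_i)/2$ of some $\theta_0\in\frac{v(u_i)}{10\sqrt d}\Z^d$ for which $\mathcal F_i(\theta_0)$ occurs. Up to an error of $v(u_i)/10$, there are at most $m^C$ such segments. Along each of them we can make $c\sqrt m/K^2\ge cm^{3/10}$ independent trials. By Proposition~\ref{p.funnel}, $Q$ fails to be open with probability at most $\exp(-m^{1/4})$ when $m$ is large.

These events are independent for different $i$. Fix $R$. For large $n$, at most $m^{Cn}$ cubes of side $\lambda_n$ meet $B(R)$, and
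\[
\sum_nm^{Cn}2^n\exp(-m^{1/4}n/4)<\infty .
\]
So, almost surely, for all large $n$ and all $\theta\in B(R)$, the cube of side $\lambda_i$ containing $\theta$ is open for at least $3n/4$ indices $i\le n$.

\emph{Step 3: control of the rays.}
Call $i$ \emph{tame} for $\theta$ if
\[
\sum_{j\ge0}2^{-\kappa|j-k_i|/8}S_j(\theta)\le\log^2m .
\]
By \eqref{e.sum}, for large $n$ the left sides add up to at most $Ck_n$ over $i\le n$. By \eqref{e.ki}, at least $3n/4$ indices $i\le n$ are tame when $m$ is large. This holds uniformly in $\theta\in B(R)$.

Let $i$ be tame for $\theta$, and suppose that the cube $Q\ni\theta$ of side $\lambda_i$ is open. Write $u=u_i$, $k=k_i$, $r=r(u)$ and $v=v(u)$. Let $\theta_0$ be one of the points from Step 2, and let $|\theta'-\theta_0|\le v$. Then $|\theta'-\theta|\le Cmv$, so \eqref{e.move} gives $S_j(\theta')\le CS_j(\theta)(\log m+|j-k|)$. Consequently
\[
T_j(\theta')\le C2^{\kappa|j-k|/4}\log^3m\qquad\text{for all }j .
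\]
We apply \eqref{e.ray} at the times $u/K$ and $2Ku$. For large $m$, every ray $\pi$ with velocity $\theta'$ satisfies
\begin{gather*}
|\pi(u/K)-\theta'u/K|\le CK^{(\kappa-1)/2}r\log^6m\le r/2,\\
\sup_{s\le2Ku}|\pi(s)-\theta's|\le CK^{1-\kappa/2}r\log^6m\le Kr/2 .
\end{gather*}
In the frame of $\theta_0$, the restriction of $\pi$ to $[u/K,(K+2)u]$ is therefore a crossing. Since $\mathcal F_i(\theta_0)$ occurs, all these rays collect a common point after time $u$. The geodesic from the origin to that point is unique, so they coincide up to time $u$.

Thus $\theta_0+B(v)$ is disjoint from $\Xi_t$ for every $t\le u$. Since $v/2\ge\lambda_i/(2m)$, the cube $Q$ is perforated with respect to $\Xi_t$.

\emph{Step 4: conclusion.}
Fix $t$ and a ball $O$. By Steps 1--3, the first hypothesis of Proposition~\ref{p.geom} holds for $\Sigma=\Xi_t$, with a constant $c_1$ that does not depend on $m$, $t$ or $O$. We fix $m\ge m_0(d,c_1)$ large enough for the preceding steps. The proposition gives $\dim_H(\Xi_t\cap O)\le d-\delta$. Taking a countable union proves the upper bound in \eqref{e.main}.

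In particular, any ball $O$ contains two distinct velocities $\theta_1,\theta_2\notin\Xi$. Their rays are different, so they have different $t$-labels for some $t$. Let $g$ be the indicator of the set of $\theta\notin\Xi_t$ with the same $t$-label as $\theta_1$. By Lemma~\ref{l.rays}, $g$ is locally constant off $\Xi_t$. It equals $1$ near $\theta_1$ and $0$ near $\theta_2$. The second part of Proposition~\ref{p.geom} gives $\dim_H(\Xi_t\cap O)\ge d-1+\delta$.
\end{proof}

\section{Competition interfaces and further remarks}\label{s.ext}

\subsection{Competition interfaces}

For a point $z$ of $\omega$, let $U_z$ be the set of velocities of the rays that collect $z$. It describes the subtree of the geodesic tree rooted at $z$, and its boundary is the asymptotic interface between that subtree and its competitors. The next result shows that each individual interface is rough.

\begin{proposition}
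Under the assumptions of Theorem~\ref{t.main}, the following holds almost surely. For every $z$ and every open ball $O$ that meets both the interior and the complement of $U_z$,
\[
d-1+\delta\le\dim_H(\partial U_z\cap O)\le d-\delta .
\]
\end{proposition}

\begin{proof}
Let $t$ be the time of $z$. By the compactness argument in Lemma~\ref{l.rays}, $U_z$ is closed and $\partial U_z\subset\Xi_t$. So every cube that is perforated for $\Xi_t$ is perforated for $\partial U_z$. Apply Proposition~\ref{p.geom} with $\Sigma=\partial U_z$ and $g=\mathbf 1_{U_z}$.
\end{proof}

This is not vacuous. If $\theta\notin\Xi$, then $\theta$ lies in the interior of $U_z$ for every point $z$ collected by its ray, and $U_z\ne\R^d$ for all but finitely many such $z$.

\subsection{The role of the assumptions}

The condition $d\ge2$ enters only in the proof of \eqref{e.claim}, where we move perpendicularly to the normal direction $e$ until we reach a hole. On the line there is no such direction, and a single point can separate two labels.

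Hypothesis \eqref{H} enters only through the lower bound on $\tau$ that gives \eqref{e.density}. By \eqref{e.trans}, that bound also follows from superdiffusivity. Theorem~\ref{t.main} therefore remains true if \eqref{H} is replaced by $\E\|\pi_n\|\ge n^{(1+\chi)/2}$ for all large $n$, where $\pi_n$ is the geodesic from $(0,0)$ to $(n,0)$.

Our value of $\delta$ depends on the probability of a barrier and is very small. The argument does not identify the dimension of $\Xi$.

\end{document}
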